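\documentclass[runningheads]{llncs}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tb}{\tilde{\beta}}

\begin{document}
\title{Thresholding at the monopoly price, one competing bid at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Thresholding, one competing bid at a time}
\institute{}
\maketitle

\begin{abstract}
We revisit a theorem of Nedelec, Calauz\`enes, Perchet and El Karoui on lazy second price auctions whose reserve prices are computed from bids. It says that a bidder can raise his low bids so that they all clear the reserve price, and that he gains from doing so whatever the competition. We prove it in a few lines, with no virtual value, payment identity or differential equation.

Once the highest competing bid is fixed, the bidder faces a posted price. Thresholding makes his expected payment constant over the relevant range of prices, so the extra items he wins cost him nothing. The same viewpoint gives short proofs of the best response and equilibrium theorems of these authors.
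\keywords{Monopoly reserve prices \and strategic bidding \and posted prices.}
\end{abstract}

\section{Introduction}

Sellers of online advertising meet the same buyers many times and use their past bids to set reserve prices. A second price auction is then no longer truthful in the long run, because a bid also affects the reserve price that its author will face later.

Nedelec, Calauz\`enes, Perchet and El Karoui \cite{NCPE} showed that a bidder can exploit this without knowing anything about his opponents. Their main theorem takes any increasing strategy, modifies the bids that the seller would reject, and guarantees that neither the bidder's utility nor his payment goes down. They call this operation \emph{thresholding}. Our purpose is to give an elementary proof of that theorem.

\subsection{Framework and related work}

We consider the second price auction with lazy personalized reserve prices \cite{DRY,PPV}. The seller sets each reserve price at the monopoly price of the corresponding bid distribution.

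The proof in \cite{NCPE} has three ingredients:
\begin{enumerate}
\item Myerson's formula \cite{Myerson} for the payment as an integral of virtual values, derived by integration by parts and Fubini's theorem;
\item a change of variables for the virtual value of the induced bid distribution;
\item the solution of the differential equation that makes this virtual value vanish.
\end{enumerate}
The later accounts known to us, \cite{NEP}, \cite[Appendix F]{CNPE} and \cite[Section 4.3.3]{Survey}, also go through virtual values. The conclusion that the bidder pays the same amount and wins more often is already drawn in \cite{NCPE,NEP}. Earlier, Tang and Zeng \cite[Section 6]{TZ} had found the same shape of strategy as a best response among regular bid distributions, together with the symmetric equilibrium. They too start from a payment identity.

Our tools are classical. Viewing a second price auction as a price posted to each bidder is the usual explanation of its truthfulness \cite{Vickrey}. Revenue curves entered auction theory with Bulow and Roberts \cite{BR}. Flat revenue curves are the device by which a single buyer obtains a low price from a monopolist in \cite{RS,CS}. Our contribution is to apply that device separately to each realization of the competition. To our knowledge, the theorem has not been proved in this way before.

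\subsection{Main contributions}

\subsubsection{A textbook example}
Let the bidder's value $X$ be uniform on $[0,1]$. If he is truthful, his reserve price is $1/2$. The thresholded strategy bids $1/(4(1-x))$ at values $x<1/2$ and brings the reserve price down to $1/4$. Table~\ref{tab} compares the two strategies for a fixed highest competing bid $y\le 1/2$. The payment never changes, while the set of winning values can only grow. For $y>1/2$ the two strategies have the same outcome.

\begin{table}
\centering
\begin{tabular}{l|c|c|c}
 & \ Price faced\ \ & \ Winning values\ \ & \ Expected payment\\ \hline
Truthful, any $y\le 1/2$ & $1/2$ & $X\ge 1/2$ & $1/4$\\
Thresholded, $y=1/2$ & $1/2$ & $X\ge 1/2$ & $1/4$\\
Thresholded, $y=1/3$ & $1/3$ & $X\ge 1/4$ & $1/4$\\
Thresholded, $y\le 1/4$\ \ & $1/4$ & all & $1/4$
\end{tabular}
\medskip
\caption{The auction seen by the bidder when the highest competing bid is $y$.}
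\label{tab}
\end{table}

\subsubsection{Our main results}
Section~\ref{sec:main} turns this table into a complete proof of the main theorem of \cite{NCPE}, their Theorem~1. The only probabilistic fact it needs is that $F(X)$ is uniform when $X$ has a continuous distribution function $F$. The assumptions that values have a density and that bids have a virtual value can therefore be dropped.

Sections~\ref{sec:br} and~\ref{sec:eq} are not needed for that proof. They show that the same conditioning yields the best response and equilibrium theorems of \cite{NCPE}, with concavity in one real variable replacing the calculus of variations. Their proofs are in the Appendix. We do not revisit the finite-sample results of \cite{NCPE}.

\section{Improving a strategy without knowing the competition}\label{sec:main}

\subsection{Notation and setting}

The bidder's value $X$ has a continuous distribution function $F$. Its support is an interval with endpoints $0\le a<b\le\infty$; the main theorem of \cite{NCPE} has $a=0$. We write $S=1-F$, so that $S(X)$ is uniform on $[0,1]$. The notation $\E[V;A]$ stands for $\E[V\mathbf{1}_A]$.

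A strategy is a strictly increasing map $\beta:[a,b)\to[0,\infty)$.\footnote{If the support has gaps, read ``increasing'' as non-decreasing with $\beta(x)<\beta(x')$ whenever $F(x)<F(x')$. The proof of Theorem~\ref{thm:main} is unchanged.} We take it right-continuous, which alters at most countably many bids. Its \emph{revenue curve} is
\[
R_\beta(t)=t\,\Pr(\beta(X)\ge t).
\]
A \emph{monopoly price} is a maximizer of $R_\beta$, and we consider strategies that have one. The \emph{reserve price} $p$ is the lowest monopoly price, as for the welfare-benevolent seller of \cite{NCPE}. The \emph{reserve value} is $r=\inf\{x:\beta(x)\ge p\}$. We have $p=\beta(r)$, since raising the price from $p$ to $\beta(r)$ loses no sale.

The highest competing bid $Y$ is independent of $X$ and has an arbitrary distribution function $G$. By the rules of the lazy auction,
\begin{center}
\emph{the bidder wins when $\beta(X)\ge\max(p,Y)$, and then pays $\max(p,Y)$.}
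\end{center}
Ties have probability zero because $\beta(X)$ has no atoms. We denote by $M(\beta)$ the expected payment and by $U(\beta)=\E[X;\text{win}]-M(\beta)$ the expected utility. Since $M(\beta)\le R_\beta(p)<\infty$, the utility is well defined even when $X$ has infinite mean.

\subsection{The thresholding theorem}

\begin{theorem}[{\cite[Theorem 1]{NCPE}}]\label{thm:main}
Let $\beta$ be a strategy with reserve value $r>a$. Put $c=\beta(r)S(r)$ and
\[
\tb(x)=\begin{cases} c/S(x) & \text{if } x<r,\\ \beta(x) & \text{if } x\ge r.\end{cases}
\]
Then, for every distribution of the highest competing bid:
\begin{enumerate}
\item $\tb$ is increasing, it is continuous if $\beta$ is, and its reserve value is $a$;
\item $U(\tb)\ge U(\beta)$;
\item $M(\tb)=M(\beta)$.
\end{enumerate}
\end{theorem}

One identity, \eqref{eq:flat} below, serves both sides of the market. It says that all prices between $c$ and the old reserve price earn the same revenue. So the seller has no reason to charge more than $c$, and the bidder's expected payment is unaffected when a competitor pushes the price above $c$.

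\begin{proof}
Let $p=\beta(r)$, so that $c=R_\beta(p)=\max R_\beta>0$. On $[a,r]$ the function $c/S$ increases continuously from $c$ to $p$. Hence $\tb$ is increasing, and continuous if $\beta$ is.

Let $c\le t\le p$. Then $\tb(X)\ge t$ if and only if $S(X)\le c/t$: for $X<r$ this is the definition of $\tb$, and for $X\ge r$ both inequalities hold. As $S(X)$ is uniform,
\begin{equation}\label{eq:flat}
t\,\Pr(\tb(X)\ge t)=c\qquad\text{for } c\le t\le p .
\end{equation}
A price $t<c$ earns less than $c$. A price $t>p$ is met by $\tb(X)$ exactly when it is met by $\beta(X)$, so it earns at most $c$. The new reserve price is therefore $c=\tb(a)$, which proves the first claim.

Now fix $Y=y$.
\begin{itemize}
\item If $y>p$, both strategies face the price $y$ and win on the same event.
\item If $y\le p$, then $\beta$ faces the price $p$, wins when $X\ge r$, and pays $c$ in expectation. The strategy $\tb$ faces the price $\max(c,y)\in[c,p]$. It still wins whenever $X\ge r$, and by \eqref{eq:flat} it also pays $c$ in expectation.
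\end{itemize}
In both cases $\tb$ has the same expected payment as $\beta$ and wins whenever $\beta$ does. Values are nonnegative, so averaging over $y$ proves the other two claims. \qed
\end{proof}

\subsection{The size of the gain}

The proof identifies the additional wins, and so gives
\begin{equation}\label{eq:gain}
U(\tb)=U(\beta)+\E\big[X;\ X<r,\ \tb(X)\ge Y\big].
\end{equation}
The last term is positive as soon as $\Pr(Y<p)>0$, because $\tb(x)\to p$ as $x\uparrow r$. In the textbook example with one truthful uniform opponent, it equals $\int_0^{1/2}\frac{x\,dx}{4(1-x)}=\frac14(\log 2-\frac12)$, as computed in \cite{NCPE}.

The appendix of \cite{NCPE} perturbs $\tb$ by a small $\epsilon$ so that the seller strictly prefers the lowest price. The same argument covers this version, with a range for $\epsilon$ that does not depend on the competition.

\begin{proposition}\label{prop:eps}
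In the setting of Theorem~\ref{thm:main}, let $0<\epsilon<\min(p,\E[X\mid X<r])$. Define $\tb^\epsilon(x)=\epsilon+(p-\epsilon)S(r)/S(x)$ for $x<r$, and $\tb^\epsilon(x)=\beta(x)$ for $x\ge r$. Then $\tb^\epsilon$ is increasing and its lowest bid is its only monopoly price. For every $G$, we have $U(\tb^\epsilon)\ge U(\beta)$ and $M(\tb^\epsilon)\ge M(\beta)$.
\end{proposition}

\section{Best response to a known competition}\label{sec:br}

From now on, $X$ has a finite mean and a density $f$ that is positive on $(a,b)$. We also assume that $R(t)=tS(t)$ is strictly increasing on $[0,m]$ and strictly decreasing on $[m,b)$, for some $m>a$. Since $R'=-f\psi$, where $\psi(x)=x-S(x)/f(x)$ is the virtual value, this follows from Assumptions A1, A2 and A3w of \cite{NCPE}. Note that $R(t)\to0$ as $t\to b$.

Let $\C$ be the class of strategies whose revenue curve is non-increasing to the right of the reserve price; compare the quasi-regular strategies of \cite{CNPE}. A bid distribution is \emph{regular} if its virtual value is non-decreasing. Its revenue curve then rises and falls at most once, so $\C$ contains all the regularity-preserving strategies of \cite{NCPE}.

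For $0<c\le R(m)$, let $r=r(c)$ be the solution of $R(r)=c$ in $[m,b)$, and put
\[
\beta_c(x)=c/S(x)\ \text{ for } x<r,\qquad \beta_c(x)=x\ \text{ for } x\ge r .
\]
By the computation leading to \eqref{eq:flat}, the revenue curve of $\beta_c$ equals $c$ on $[c,r]$ and $R$ beyond $r$. So $\beta_c$ belongs to $\C$ and has reserve price $c$. The virtual value of its bids is $0$ up to $r$ and $\psi\ge0$ afterwards, so its bid distribution is regular when $F$ is.

These strategies dominate the whole class, again one competing bid at a time. Write $U_y$ for the expected utility given $Y=y$.

\begin{lemma}\label{lem:dom}
For every $\beta\in\C$ there is $c\in(0,R(m)]$ such that $U_y(\beta_c)\ge U_y(\beta)$ for all $y>0$.
\end{lemma}

As in \cite[Lemma 4]{NCPE}, we find $c$ where two revenue curves cross. As there and in \cite[Theorem 4.2]{TZ}, the gain comes from moving closer to truthful behavior. It remains to optimize over $c$, and this problem is concave.

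\begin{lemma}\label{lem:conc}
Let $Y\ge0$ have no atoms, and let $v$ be the inverse of $S$ on $[a,b)$. Then $\Phi(c)=U(\beta_c)$ is concave on $(0,R(m)]$, with derivative
\begin{equation}\label{eq:der}
\Phi'(c)=\E\Big[\frac{v(c/Y)}{Y};\ c<Y<r\Big]-G(r),\qquad r=r(c).
\end{equation}
This derivative has a zero, and its zeros are exactly the maximizers of $\Phi$.
\end{lemma}

The two lemmas give \cite[Theorem 2]{NCPE}, together with the existence of the threshold and the sufficiency of the first-order condition.

\begin{theorem}\label{thm:br}
Suppose that $G$ has a density $g$. The equation
\begin{equation}\label{eq:foc}
G(r)=\E\Big[\frac{X}{S(X)}\,g\Big(\frac{R(r)}{S(X)}\Big);\ X\le r\Big]
\end{equation}
has a solution in $[m,b)$. The strategy $\beta_c$ is a best response in $\C$ if and only if $r(c)$ is a solution. When $F$ is regular, it is then a best response among increasing regularity-preserving strategies.
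\end{theorem}

\section{When all bidders are strategic}\label{sec:eq}

Let $K\ge2$ bidders have independent values with distribution $F$. The equilibrium analysis of \cite[Section 4]{NCPE} concerns strategies whose virtual value is zero below a threshold and, as assumed in the derivation there, nonnegative above it. This class contains every $\beta_c$ and is contained in $\C$. We treat all such classes at once.

\begin{theorem}\label{thm:eq}
The equation
\begin{equation}\label{eq:nash}
\frac{K-1}{R(r)}\,\E\big[XS(X)F^{K-2}(X);\ X\le r\big]=F^{K-1}(r)
\end{equation}
has a unique solution $r^*$ in $(a,b)$, and $r^*>m$. In any subclass of $\C$ that contains every $\beta_c$, the unique symmetric Nash equilibrium is $\beta_{c^*}$ with $c^*=R(r^*)$. At this equilibrium, the seller's revenue and the bidders' utilities are those of the second price auction without reserve price.
\end{theorem}

Compactness of the support and continuity of the density at its endpoints, which are assumed in \cite{NCPE}, are not needed.

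\section{Conclusion}

Thresholding helps against every distribution of the competition because it helps against every single competing bid. For each such bid the auction is a posted price, and a flat revenue curve lets the bidder buy more often for the same expected payment. The argument needs the competing bid to be independent of the bidder's value. It would be interesting to know what remains true under correlation.

\appendix

\section{Remaining proof for Section~\ref{sec:main}}

\subsection{Proof of Proposition~\ref{prop:eps}}

On $[a,r]$, the bid $\tb^\epsilon$ increases from $c_\epsilon=c+\epsilon F(r)$ to $p$. For $c_\epsilon\le t\le p$, uniformity of $S(X)$ gives $(t-\epsilon)\Pr(\tb^\epsilon(X)\ge t)=(p-\epsilon)S(r)$. Equivalently,
\[
R_{\tb^\epsilon}(t)=c+\epsilon\Pr(A_t),\qquad\text{where } A_t=\{X<r,\ \tb^\epsilon(X)\ge t\}.
\]
This is strictly decreasing in $t$. Prices below $c_\epsilon$ earn less than $c_\epsilon$, and prices above $p$ earn at most $c$. So $c_\epsilon$ is the only monopoly price.

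Given $Y=y>p$, nothing changes. Given $Y=y\le p$, put $t=\max(c_\epsilon,y)$. The expected payment rises by $\epsilon\Pr(A_t)$ and the expected value received rises by $\E[X;A_t]$. The event $A_t$ consists of the highest values below $r$, so
\[
\E[X;A_t]\ge\E[X\mid X<r]\Pr(A_t)\ge\epsilon\Pr(A_t).
\]
Averaging over $y$ completes the proof. \qed

\section{Proofs for Section~\ref{sec:br}}

\subsection{Utility as a function of the payment}

Let $W(q)=\int_0^q v(s)\,ds=\E[X;S(X)\le q]$. For $y>0$ and $z\ge0$, set
\[
u(y,z)=W(\min(1,z/y))-z .
\]
Its derivative in $z$ is $v(z/y)/y-1$ for $0<z<y$, and $-1$ for $z>y$. Hence:
\begin{quote}
$(*)$\quad $u(y,\cdot)$ is concave, strictly increasing on $[0,R(y)]$ and strictly decreasing on $[R(y),\infty)$.
\end{quote}
Let $\beta$ have reserve price $p$. Given $Y=y$, its expected payment is $L_\beta(y)=R_\beta(\max(p,y))$. It wins on a set of highest values, whose probability is $L_\beta(y)/\max(p,y)\le\min(1,L_\beta(y)/y)$. Therefore
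\begin{equation}\label{eq:u}
U_y(\beta)\le u(y,L_\beta(y)),\qquad\text{with equality if } p=\beta(a).
\end{equation}
Equality holds in particular for $\beta_c$. Its payment $L_c(y)$ equals $c$ for $y\le r(c)$ and $R(y)$ for $y\ge r(c)$.

\subsection{Proof of Lemma~\ref{lem:dom}}

The function $L=L_\beta$ is continuous and non-increasing, and $L(0)>0=R(0)$. Let $\ell>0$ be the largest point of $[0,m]$ at which $R\le L$. Put $c=R(\ell)$ and $r=r(c)$. We claim that $L_c(y)$ always lies between $R(y)$ and $L(y)$.
\begin{itemize}
\item If $y\le\ell$, then $R(y)\le c\le L(\ell)\le L(y)$.
\item If $\ell<y\le r$, then $\ell<m$, since $\ell=m$ would force $r=m$. By continuity $L(\ell)=c$, so $L(y)\le c\le R(y)$.
\item If $y>r$, then $L_c(y)=R(y)$.
\end{itemize}
By $(*)$ and \eqref{eq:u}, we get $U_y(\beta)\le u(y,L(y))\le u(y,L_c(y))=U_y(\beta_c)$. The second inequality is strict whenever $L(y)\ne L_c(y)$. \qed

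\subsection{Proof of Lemma~\ref{lem:conc}}

We have $U_y(\beta_c)=u(y,c)$ if $y\le m$, and $U_y(\beta_c)=u(y,\min(c,R(y)))$ if $y>m$. By $(*)$, both expressions are concave in $c$, and so is their average $\Phi$. For $y\notin\{c,r\}$, the derivative in $c$ is
\[
\frac{v(c/y)}{y}\,\mathbf{1}\{c<y<r\}-\mathbf{1}\{y<r\}.
\]
When $c<y<r$ we have $c/y>S(r)$, hence $v(c/y)<r$. So this derivative is bounded in absolute value by $1+r/c$, a locally bounded function of $c$. As $Y$ has no atoms, dominated convergence gives \eqref{eq:der} and the continuity of $\Phi'$. At $c=R(m)$ the derivative is one-sided.

At that endpoint $r=m$, and $v(c/y)<y$ for $c<y<m$, so $\Phi'(R(m))\le0$. If $\Pr(Y<b)=0$, then $\Phi'$ vanishes identically. Otherwise Fatou's lemma gives
\[
\liminf_{c\downarrow0}\Phi'(c)\ge\E[b/Y;\,Y<b]-\Pr(Y<b)>0 .
\]
Thus $\Phi'$ has a zero. By concavity every zero is a maximizer. Conversely, $\Phi'$ vanishes at an interior maximizer, and if $R(m)$ is a maximizer then $0\le\Phi'(R(m))\le0$. \qed

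\subsection{Proof of Theorem~\ref{thm:br}}

By Lemma~\ref{lem:dom}, $\beta_c$ is a best response in $\C$ if and only if $c$ maximizes $\Phi$. By Lemma~\ref{lem:conc}, such a $c$ exists and is characterized by $\Phi'(c)=0$. The substitution $y=c/S(x)$, $dy=c\,f(x)S(x)^{-2}dx$, gives
\[
\int_c^r\frac{v(c/y)}{y}\,g(y)\,dy=\int_a^r\frac{x}{S(x)}\,g\Big(\frac{c}{S(x)}\Big)f(x)\,dx .
\]
So $\Phi'(c)=0$ is Equation~\eqref{eq:foc}. The last assertion holds because the regularity-preserving strategies lie in $\C$ and include $\beta_c$. \qed

\section{Proof of Theorem~\ref{thm:eq}}

Let $Z$ be the highest of the $K-1$ competing values, and put
\[
D(r)=\E[R(Z)-R(r);\ Z<r].
\]
Since $Z$ has density $(K-1)F^{K-2}f$, Equation~\eqref{eq:nash} reads $D(r)=0$. The function $D$ is continuous and negative on $(a,m]$. It is strictly increasing on $[m,b)$, because for $m\le r<r'<b$,
\[
D(r')-D(r)=(R(r)-R(r'))\Pr(Z<r)+\E[R(Z)-R(r');\ r\le Z<r']>0 .
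\]
It tends to $\E[R(Z)]>0$ as $r\to b$. So it has a unique zero $r^*$ in $(a,b)$, and $r^*>m$.

\paragraph{Existence.}
Suppose the opponents play $\beta_c$, so that $Y=\beta_c(Z)$. On the event $Z<r$ we have $Y=c/S(Z)$ and $v(c/Y)/Y=R(Z)/c$. Evaluated at this same $c$, Equation~\eqref{eq:der} becomes $\Phi'(c)=D(r(c))/c$. By Lemmas~\ref{lem:dom} and~\ref{lem:conc}, $\beta_c$ is a best response to itself if and only if $c=c^*$.

\paragraph{Uniqueness.}
Let $\beta$ be a symmetric equilibrium of the subclass, so that $Y=\beta(Z)$. By Lemma~\ref{lem:dom}, $\beta$ is a best response in all of $\C$. Its reserve value must be $a$. Otherwise $\Pr(Y<p)>0$, and the strategy $\tb$ of Theorem~\ref{thm:main}, which lies in $\C$, would do strictly better by \eqref{eq:gain}.

Take $c$ from Lemma~\ref{lem:dom}. The strict inequality in its proof forces $L_\beta(Y)=L_c(Y)$ almost surely. So for almost every $x\in(a,b)$, the bid $y=\beta(x)$ satisfies $yS(x)=L_c(y)$. This rules out $y<c$, where $L_c(y)=c>y$. Hence $L_c(y)=y\Pr(\beta_c(X)\ge y)$, which gives $\Pr(\beta_c(X)\ge y)=S(x)$, that is, $y=\beta_c(x)$. By right-continuity $\beta=\beta_c$, and $c=c^*$ by the previous step.

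\paragraph{Revenue and utilities.}
At the equilibrium every bid clears its reserve price and the highest value wins. Each bidder pays, in expectation,
\[
\E[L_{c^*}(Y)]=R(r^*)\Pr(Z<r^*)+\E[R(Z);Z\ge r^*]=\E[R(Z)]-D(r^*)=\E[R(Z)].
\]
In the second price auction without reserve price, a truthful bidder faces the posted price $Z$ and also pays $\E[R(Z)]$. Allocations and expected payments agree, and so do the utilities. \qed

\end{document}
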